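\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\rank}{rank}

\title{Expanders with almost linear size-Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A long path can be found in every dense subgraph of a suitable graph with linearly many edges. We show that, up to a factor $n^{o(1)}$, the same is true for some expanders. We construct cubic expanders $H$ on $n$ vertices and, for every fixed $\delta>0$, graphs with $n^{1+o(1)}$ edges in which every subgraph with a $\delta$ fraction of the edges contains $H$. In particular, $H$ has size-Ramsey number $n^{1+o(1)}$ for any fixed number of colors. The proof applies to a wide family of bounded-degree bipartite graphs, which includes all bounded-degree subgraphs of the hypercube.
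\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, let $\ex(G,H)$ denote the largest number of edges in an $H$-free subgraph of $G$. In 1983 Beck discovered that a very sparse graph can contain a long path so robustly that almost all of its edges must be deleted to destroy it.

\begin{thm}[Beck~\cite{Beck}; see also~\cite{AC}]\label{thm:Beck}
For every $\delta>0$ there is a constant $C$ such that, for every $n\ge2$, some graph $G$ with at most $Cn$ edges satisfies $\ex(G,P_n)<\delta e(G)$.
\end{thm}

The motivation came from Ramsey theory. The \emph{size-Ramsey number} $\hat R(H,r)$, introduced by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, is the least number of edges in a graph all of whose $r$-edge-colorings contain a monochromatic $H$. If $\ex(G,H)<e(G)/r$, then $\hat R(H,r)\le e(G)$, so paths have linear size-Ramsey numbers. For paths the picture is now fairly complete. Krivelevich~\cite{Kri} and Dudek and Pra{\l}at~\cite{DP} used random graphs to show that $\hat R(P_n,r)=O(r^2\log r)\,n$. Balogh, Dudek and Li~\cite{BDL} found the order of magnitude of $\ex(G(N,p),P_n)$ for essentially all values of the parameters, and Beke, Li and Sahasrabudhe~\cite{BLS} proved that $r^2\log r$ is the correct dependence on $r$.

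It is much less clear which bounded-degree graphs can take the place of the path. Linear size-Ramsey numbers are known for cycles~\cite{HKL}, and for bounded-degree graphs that are trees~\cite{FP}, have bounded treewidth~\cite{Berger,KLWY}, or are subdivisions of logarithmic length or powers of such subdivisions~\cite{DKN2,LPY}. On the other hand, R\"odl and Szemer\'edi~\cite{RS} found graphs of maximum degree three with superlinear size-Ramsey number, and conjectured that some require $n^{1+c}$ edges. Tikhomirov~\cite{Tik} raised their lower bound to $n\exp(c\sqrt{\log n})$. The general upper bounds are subquadratic~\cite{KRSS}, and for cubic graphs the bound $n^{3/2+o(1)}$ is known~\cite{DrP,containers}.

To our knowledge, all the bounded-degree graphs so far known to have size-Ramsey number $n^{1+o(1)}$ can be broken into components of size at most $n/2$ by deleting $o(n)$ vertices. This leaves out every expander. Here an $n$-vertex graph is an \emph{$h$-expander} if at least $h|S|$ edges leave every set $S$ of at most $n/2$ vertices. The closest result is due to Dragani\'c, Krivelevich and Nenadov~\cite{DKN1}, who obtained $n^{1+1/q+o(1)}$ for bounded-degree graphs in which every edge is replaced by a path of fixed length $q$. The expansion of such a graph is $O(1/q)$, so it tends to zero as the exponent tends to one. One might therefore suspect that expansion by itself forces a polynomial loss. We prove that it does not.

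\begin{thm}\label{thm:expander}
There are a constant $h>0$ and an explicit infinite family of cubic bipartite $h$-expanders with the following property. For every $\delta>0$ there is a constant $C$ such that, for every sufficiently large member $H$ of the family, with $n$ vertices, some graph $G$ satisfies
\[
e(G)\le n\exp\left(C(\log n)^{3/4}\log\log n\right)\qquad\text{and}\qquad \ex(G,H)<\delta e(G).
\]
In particular, $\hat R(H,r)=n^{1+o(1)}$ for every fixed $r$.
\end{thm}

We derive this from a general statement. Let $\mathcal H(m,L,\Delta)$ be the family of bipartite graphs $H$ with maximum degree at most $\Delta$ and no isolated vertices for which there is a map $\iota:V(H)\to\F_2^{m\times m}$ such that
\begin{enumerate}[i)]
\item $\rank(\iota(u)-\iota(v))\le L$ for every edge $uv$, and
\item every matrix is the image of at most $2^{Lm}$ vertices.
\end{enumerate}

\begin{thm}\label{thm:main}
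For every $\Delta\ge2$ and $\delta>0$ there is a constant $C$ such that the following holds for all sufficiently large $m$ and all integers $1\le L\le m/(20\Delta)$. There is a graph $G$ with
\[
e(G)\le 2^{\,m^2+Cm(L+\sqrt m\log m)}
\]
such that every subgraph of $G$ with at least $\delta e(G)$ edges contains every member of $\mathcal H(m,L,\Delta)$.
\end{thm}

\begin{cor}\label{cor:cube}
For every $\Delta$ and $\delta>0$ there is a graph with $2^{d+O(d^{3/4}\log d)}$ edges in which every subgraph with a $\delta$ fraction of the edges contains every subgraph of the hypercube $Q_d$ with maximum degree at most $\Delta$.
\end{cor}

\begin{rem}
Theorem~\ref{thm:expander} is out of reach of the binomial random graph, the standard host in this subject. If $H$ is cubic with $n$ vertices, then the expected number of copies of $H$ in $G(N,p)$ is at most $(Np^{3/2})^n$. Hence $G(N,p)$ needs $\Omega(n^{4/3})$ edges merely to contain $H$. Our host is an incidence graph between matrices and certain affine spaces of matrices.
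\end{rem}

\begin{rem}
The proof has two main ingredients. Lemma~\ref{lem:structure} finds, in any dense subgraph of the host, one set of vertices in which almost every tuple of nearby vertices has many common neighbors. It acts as a global form of dependent random choice~\cite{FS}. Since the host is sparse, the difficulty is to make the local choices agree with one another. This is close in spirit to agreement testing with small acceptance probability~\cite{DG,IKW,KMS} and to correlation rounding~\cite{BRS}, although we use no result from these works. The lemma gives many placements of $H$ that each fail on a small fraction of the vertices. In an expander, such failures cannot be cut out and repaired separately. Lemma~\ref{lem:select} instead lets every vertex choose its own placement, while keeping the choices of adjacent vertices close.
\end{rem}

We do not try to optimize constants. Logarithms are natural unless a base is shown.

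\section{Tools}

We begin with a standard form of the Lov\'asz Local Lemma. It is a special case of the asymmetric version in~\cite{MR}.

\begin{lemma}\label{lem:LLL}
Consider finitely many events, each determined by at most $a$ members of a family of independent random variables. Suppose that, for each variable, the probabilities of the events involving it sum to at most $1/(8a)$. Then with positive probability none of the events occurs.
\end{lemma}

The next lemma is our first main ingredient. Its bound does not depend on the number of vertices of $J$, and $J$ may well be an expander. The proof uses the largest eigenvalue of a matrix as a potential, together with the level-set argument familiar from Cheeger's inequality.

\begin{lemma}\label{lem:select}
Let $J$ be a finite graph with maximum degree at most $d$, where $d\ge1$, and let $\Omega=\Omega_1\times\dots\times\Omega_k$ be a product of finite probability spaces. Suppose that every vertex $v$ has a set $B_v\subseteq\Omega$ with $\mathbb P(B_v)\le1/4$. Then there are points $\xi_v\in\Omega\setminus B_v$ such that $\xi_u$ and $\xi_v$ differ in at most $3\sqrt k\log(4d)$ coordinates for every edge $uv$.
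\end{lemma}

\begin{proof}
We may assume that $J$ is connected. Put $\theta=1/\sqrt k$. We choose the coordinates one at a time, for all vertices simultaneously. When $i$ coordinates have been chosen, define a symmetric nonnegative matrix $M_i$ indexed by $V(J)$ as follows.
\begin{itemize}
\item The diagonal entry at $v$ is four times the conditional probability of $B_v$, given the first $i$ coordinates of $\xi_v$.
\item The entry at an edge $uv$ is $d^{-1}(1+\theta/2)^{q}$, where $q$ is the number of these coordinates in which $\xi_u$ and $\xi_v$ differ.
\end{itemize}
All other entries are zero. Let $\lambda_i$ be the largest eigenvalue of $M_i$. The row sums give $\lambda_0\le2$.

\begin{claim}\label{cl:eigen}
The next coordinate can be chosen so that $\lambda_{i+1}\le(1+\theta^2/2)\lambda_i$.
\end{claim}

Write $M=M_i$ and $\lambda=\lambda_i$. By the Perron--Frobenius theorem there is a positive vector $x$ with $Mx=\lambda x$. For an edge $uv$ put $c_{uv}=M_{uv}x_ux_v$. Let $\beta_v(a)$ be the new diagonal entry at $v$ if the next coordinate of $\xi_v$ is $a\in\Omega_{i+1}$. The mean of $\beta_v(a)$ over a random $a$ is $M_{vv}$. Choose the values $(a_v)$ so as to minimize
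\[
\sum_v x_v^2\beta_v(a_v)+\theta\sum_{uv\in K}c_{uv},\qquad\text{where } K=\{uv\in E(J):a_u\ne a_v\}.
\]
Let $S\subseteq V(J)$, and let $\partial S$ be the set of edges leaving $S$. Giving all vertices of $S$ one common random value cannot decrease the sum, so
\[
\sum_{v\in S}x_v^2\bigl(\beta_v(a_v)-M_{vv}\bigr)+\theta\sum_{uv\in K,\ \{u,v\}\cap S\ne\emptyset}c_{uv}\le\theta\sum_{uv\in\partial S}c_{uv}.
\]
Take any real vector $y$ and write $y_v=x_vf_v$. Apply the last inequality to $S=\{v:f_v^2>\tau\}$ and integrate over $\tau>0$. Since $f_uf_v\le\max\{f_u^2,f_v^2\}$, we obtain
\[
y^{\mathsf T}(M_{i+1}-M)y=\sum_vx_v^2f_v^2\bigl(\beta_v(a_v)-M_{vv}\bigr)+\theta\sum_{uv\in K}c_{uv}f_uf_v\le\theta\sum_{uv\in E(J)}c_{uv}|f_u^2-f_v^2|.
\]
Now $\theta|f_u^2-f_v^2|\le(f_u-f_v)^2+\frac{\theta^2}2(f_u^2+f_v^2)$. Moreover, $Mx=\lambda x$ implies that
\[
\sum_{uv\in E(J)}c_{uv}(f_u-f_v)^2=\lambda\|y\|^2-y^{\mathsf T}My\qquad\text{and}\qquad\sum_{uv\in E(J)}c_{uv}(f_u^2+f_v^2)\le\lambda\|y\|^2.
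\]
Hence $y^{\mathsf T}M_{i+1}y\le(1+\theta^2/2)\lambda\|y\|^2$, which proves the claim.

\medskip
By Claim~\ref{cl:eigen} we reach $\lambda_k\le2\sqrt e<4$, so every entry of $M_k$ is less than $4$. The diagonal entry at $v$ would equal $4$ if $\xi_v\in B_v$, so $\xi_v\notin B_v$. If $uv$ is an edge and $\xi_u,\xi_v$ differ in $q$ coordinates, then $(1+\theta/2)^q<4d$. As $\log(1+\theta/2)\ge\theta/3$, the lemma follows.
\end{proof}

We now define the host graph. Let $s,j,b$ be positive integers with $s\ge7j$, and put
\[
\M=\F_2^{s\times s},\qquad \eps=2^{-j/2}.
\]
For a subspace $R\le\F_2^s$, let $Z(R)$ be the space of matrices in $\M$ whose rows all lie in $R$. A coset of $Z(R)$ with $\dim R=d$ is called a \emph{$d$-flat} with \emph{direction} $R$. We refer to $d$ as its dimension; it has $2^{sd}$ elements. The maps $x\mapsto xP+x_0$, with $P$ invertible, act transitively on the chains of flats of any prescribed dimensions. Thus a random chain whose distribution is invariant under these maps is uniformly distributed.

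A \emph{block} is a pair $(c,i)$, where $c$ is a $6j$-flat and $i\in[b]$. Let $G(s,j,b)$ be the bipartite graph between $\M$ and the set of blocks in which $x$ is adjacent to $(c,i)$ whenever $x\in c$. Every matrix lies in at most $2^{6js}$ flats of dimension $6j$, so
\begin{equation}\label{eq:edges}
e(G(s,j,b))\le2^{s^2+6js}\,b.
\end{equation}
For a flat $z$ of dimension at most $6j$, let $\nu_z$ be the uniform distribution on the blocks $(c,i)$ with $c\supseteq z$. We write $\av_z\varphi$ for the average of a function $\varphi$ over $z$, and $\langle\varphi,\psi\rangle_z=\av_z\varphi\psi$.

The following two sampling estimates are versions of well-known eigenvalue bounds for subspaces. It is important for us that their errors are exponentially small in $j$.

\begin{lemma}\label{lem:sample}
Let $z$ be a flat.
\begin{enumerate}[i)]
\item Let $j\le d\le\dim z$, and let $y$ be a uniformly random $d$-flat contained in $z$. For every $\varphi:z\to[-1,1]$ we have $\E\,|\av_y\varphi-\av_z\varphi|\le\eps$.
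\item Let $\dim z\le d\le5j$, and let $y$ be a uniformly random $d$-flat containing $z$. For every function $\varphi$ from the blocks to $[0,1]$ we have $\E\,|\E_{\nu_y}\varphi-\E_{\nu_z}\varphi|\le2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), identify $z$ with $\F_2^{s\times d'}$ and expand $\varphi$ in the characters of this group, which are indexed by matrices $Y$. Averaging over the cosets of $Z(R)$ keeps the characters for which every row of $Y$ is orthogonal to $R$, and annihilates the others. A fixed nonzero vector is orthogonal to a random $d$-dimensional subspace with probability $(2^{d'-d}-1)/(2^{d'}-1)\le2^{-d}$. By Parseval's identity, $\av_y\varphi$ has variance at most $2^{-d}\le\eps^2$.

For (ii), first average $\varphi$ over the $b$ blocks of each flat, and factor out the direction of $z$. Then $\varphi$ becomes a function on the $B$-dimensional subspaces of $\F_2^N$, and $y$ becomes a random $A$-dimensional subspace, where $B-A\ge j$ and $N-B\ge j$. Let $\Lambda$ be a uniformly random $B\times N$ matrix. Put $\psi(\Lambda)=\varphi(\text{row space of }\Lambda)-\E_{\nu_z}\varphi$ if $\Lambda$ has rank $B$, and $\psi(\Lambda)=0$ otherwise. Then $\E\psi=0$ and $\E\psi^2\le1/4$.

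The function $\psi$ is invariant under left multiplication by invertible matrices, so its Fourier coefficients are constant on the orbits of this action. Conditioning on the matrix $\Lambda'$ formed by the first $A$ rows keeps the characters $Y$ whose other rows vanish. By considering one nonzero column of $Y$, we see that these make up a fraction at most $(2^A-1)/(2^B-1)\le2^{-j}$ of each nonzero orbit. Therefore $\E\bigl[\E(\psi\mid\Lambda')^2\bigr]\le2^{-j}/4$.

With probability at least $1/2$ the matrix $\Lambda'$ has rank $A$. In that case its row space is a uniformly random $y$, and $\E(\psi\mid\Lambda')=\pi\,(\E_{\nu_y}\varphi-\E_{\nu_z}\varphi)$, where $\pi\ge1/2$ is the conditional probability that $\Lambda$ has rank $B$. It follows that $\E(\E_{\nu_y}\varphi-\E_{\nu_z}\varphi)^2\le2\eps^2$.
\end{proof}

Our second main ingredient describes the dense subgraphs of the host. By a \emph{pair} we mean $(y,z)$, where $y$ is a $j$-flat contained in a $2j$-flat $z$.

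\begin{lemma}\label{lem:structure}
For every $\Delta\ge2$ and $\delta,\beta\in(0,1)$ there are $\alpha,\gamma,C_0>0$, independent of $s,j,b$, with the following property. Let $G'$ be a subgraph of $G(s,j,b)$ with at least a $\delta$ fraction of its edges. Then there are a set $X\subseteq\M$ and a set of pairs, called \emph{good}, such that the following hold.
\begin{enumerate}[i)]
\item The fraction of pairs that are not good is at most $C_0s\eps$.
\item If $(y,z)$ is good, then $|X\cap y|\ge\alpha|y|$.
\item Suppose that $(y_1,z),\dots,(y_a,z)$ are good, where $1\le a\le\Delta$. Choose $x_i\in X\cap y_i$ uniformly and independently. Then, with probability at least $1-\beta$, there is a $6j$-flat at least $\gamma b$ of whose blocks are adjacent in $G'$ to all of $x_1,\dots,x_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
\alpha=\frac{\delta^2}8,\qquad t=\left(\frac{32\Delta}{\beta\alpha^{3\Delta}}\right)^2,\qquad\gamma=\frac{e^{-t}\alpha^\Delta}2 .
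\]
Implicit constants in this proof depend only on $\Delta,\delta,\beta$. We may assume that $s\eps$ is smaller than any such constant, since otherwise we can take $C_0$ large and call no pair good.

We use $F$ to denote both a block and the indicator function of its neighborhood in $G'$. For a flat $z$ of dimension at most $6j$ and a real function $g$ defined on $z$, let
\[
w_{z,g}(F)=\exp\left(t\av_z\bigl(Fg-\tfrac12g^2\bigr)\right),\qquad\Psi_z(g)=\E_{F\sim\nu_z}w_{z,g}(F),\qquad\Psi_z^*=\max_g\Psi_z(g).
\]
Truncating $g$ to $[0,1]$ can only increase $w_{z,g}$, so the maximum over all real functions is attained by one with values in $[0,1]$. Also $\Psi_z^*\ge\Psi_z(0)=1$. Unless stated otherwise, our functions $g$ take values in $[0,1]$, and so $e^{-t/2}\le w_{z,g}\le e^{t/2}$. Our plan is to find one function on $\M$ that nearly maximizes $\Psi_z$ for almost every $2j$-flat $z$.

We record three estimates. First, for all $g$ and $g'$,
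\begin{equation}\label{eq:lip}
|w_{z,g}(F)-w_{z,g'}(F)|=O\bigl(\av_z|g-g'|\bigr).
\end{equation}
Second, fix $F$, $g$ and $z$, and let $y\subseteq z$ be a uniformly random flat of a given dimension at least $j$. By Lemma~\ref{lem:sample}~(i),
\begin{equation}\label{eq:down}
\E\,|w_{y,g}(F)-w_{z,g}(F)|=O(\eps).
\end{equation}
Third, for a chain of flats $z_0\subseteq z_1\subseteq z_2$ of dimensions at most $5j$, define
\[
D(z_0,z_1,z_2)=\sup_g\bigl|\E_{\nu_{z_1}}w_{z_0,g}-\E_{\nu_{z_2}}w_{z_0,g}\bigr|
+\av_{x\in z_1}\sup_g\bigl|\E_{\nu_{z_1}}[w_{z_0,g}F(x)]-\E_{\nu_{z_2}}[w_{z_0,g}F(x)]\bigr|.
\]
If the chain is uniformly random with given dimensions, then
\begin{equation}\label{eq:up}
\E\,D(z_0,z_1,z_2)=O(\eps).
\end{equation}
Indeed, expanding the exponential shows that the first supremum is at most
\[
\sum_{a\ge0}\frac{t^a}{a!}\av_{x_1,\dots,x_a\in z_0}\Bigl|\E_{\nu_{z_1}}\prod_{i\le a}F(x_i)-\E_{\nu_{z_2}}\prod_{i\le a}F(x_i)\Bigr|.
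\]
By Lemma~\ref{lem:sample}~(ii), the mean of this sum over $z_2$ is at most $2e^t\eps$. The second supremum is treated in the same way, with one more factor $F(x)$.

For $2j\le d\le s$ define
\[
\Theta(d)=\E_c\ \max_{g:c\to[0,1]}\ \E_{z\subseteq c}\Psi_z(g),
\]
where $c$ is a uniformly random $d$-flat and $z$ is a uniformly random $2j$-flat in $c$.

\begin{claim}\label{cl:extend}
For $2j\le d<s$ we have $\Theta(d+1)\ge\Theta(d)-O(\eps)$.
\end{claim}

Let $c$ be a uniformly random $d$-flat, and let $g$ attain the maximum for $c$. Choose a uniformly random vector $e$ outside the direction of $c$. For a flat $z\subseteq c$ write $z^+=z+Z(\langle e\rangle)$. The map $z\mapsto z^+$ is a bijection from the flats in $c$ to the flats in $c^+$ whose direction contains $e$. Note that $c^+$ is a uniformly random $(d+1)$-flat. If $z\subseteq c$ has dimension between $2j$ and $4j$, define $p_z:z^+\to[0,1]$ by
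\[
p_z(x)=\frac{\E_{\nu_{z^+}}[w_{z,g}(F)F(x)]}{\E_{\nu_{z^+}}[w_{z,g}(F)]}.
\]
For $x\in c^+$, let $g^+(x)$ be the average of $p_z(x)$ over all $2j$-flats $z\subseteq c$ with $x\in z^+$. We show that $g^+$ is almost as good on $c^+$ as $g$ is on $c$. In the three steps below, $z$ is a uniformly random $2j$-flat in $c$, and expectations include the choice of $c$ and $e$.

\medskip\noindent
\emph{Step 1: $g^+$ is close to $p_z$.} Let $y$ be a uniformly random flat of dimension $\min\{d,4j\}$ with $z\subseteq y\subseteq c$, and let $x\in z^+$ be uniformly random. The chain $z\subseteq z^+\subseteq y^+$ is uniformly distributed. By \eqref{eq:up}, replacing $\nu_{z^+}$ by $\nu_{y^+}$ changes the numerator and the denominator of $p_z(x)$ by $O(\eps)$ on average. By \eqref{eq:down}, applied with $c,e,y$ and $F$ fixed, the same is true when we then replace $w_{z,g}$ by $w_{y,g}$. The denominators are at least $e^{-t/2}$, so
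\begin{equation}\label{eq:consistent}
\E\,|p_z(x)-p_y(x)|=O(\eps).
\end{equation}
Now choose $x\in c^+$ uniformly. Choose two independent uniformly random $2j$-flats $z_1,z_2\subseteq c$ with $x\in z_1^+$ and $x\in z_2^+$. They have a common point, so we can choose a uniformly random flat $y\subseteq c$ of dimension $\min\{d,4j\}$ containing both. By symmetry, each triple $(x,z_i,y)$ has the distribution used in \eqref{eq:consistent}. Hence
\[
\E\,|g^+(x)-p_{z_1}(x)|\le\E\,|p_{z_2}(x)-p_{z_1}(x)|=O(\eps).
\]
Together with \eqref{eq:lip}, this gives
\begin{equation}\label{eq:step1}
\E\,\Psi_{z^+}(g^+)\ge\E\,\Psi_{z^+}(p_z)-O(\eps).
\end{equation}

\noindent
\emph{Step 2: $p_z$ is almost as good as $g$.} Write $p=p_z$, and let $\omega$ be the probability distribution proportional to $w_{z,g}\,\nu_{z^+}$. Then $p=\E_\omega F$ on $z^+$, and $\omega\le e^t\nu_{z^+}$. By Jensen's inequality,
\begin{align*}
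\frac{\Psi_{z^+}(p)}{\E_{\nu_{z^+}}w_{z,g}}=\E_\omega\frac{w_{z^+,p}}{w_{z,g}}
&\ge\exp\left(\tfrac t2\langle p,p\rangle_{z^+}-t\langle p,g\rangle_z+\tfrac t2\langle g,g\rangle_z\right)\\
&\ge\exp\left(\tfrac t2\langle p,p\rangle_{z^+}-\tfrac t2\langle p,p\rangle_z\right).
\end{align*}
For independent $F,F'\sim\nu_{z^+}$ we have
\[
\bigl|\langle p,p\rangle_{z^+}-\langle p,p\rangle_z\bigr|\le e^{2t}\,\E_{F,F'}\bigl|\langle F,F'\rangle_{z^+}-\langle F,F'\rangle_z\bigr|.
\]
The right side depends only on the uniformly distributed chain $z\subseteq z^+$, so its mean is $O(\eps)$ by Lemma~\ref{lem:sample}~(i). Also $\E_{\nu_{z^+}}w_{z,g}\ge\Psi_z(g)-D(z,z,z^+)$. Using \eqref{eq:up}, we conclude that
\begin{equation}\label{eq:step2}
\E\,\Psi_{z^+}(p_z)\ge\E\,\Psi_z(g)-O(\eps)=\Theta(d)-O(\eps).
\end{equation}

\noindent
\emph{Step 3: returning to $2j$-flats.} Suppose first that $z'$ is a uniformly random $2j$-flat in $z^+$. Apply \eqref{eq:up} to the chain $z'\subseteq z'\subseteq z^+$, and \eqref{eq:down} with $c,e,z^+$ and $F$ fixed. We get
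\begin{equation}\label{eq:step3}
\E\,|\Psi_{z'}(g^+)-\Psi_{z^+}(g^+)|=O(\eps).
\end{equation}
The $2j$-flats in $z^+$ form two classes, according to whether their direction contains $e$, and each class contains at least a third of them. So \eqref{eq:step3} still holds if $z'$ is uniform in either class. By symmetry, a suitable mixture of these two choices makes $z'$ a uniformly random $2j$-flat in $c^+$. For this mixture $\Theta(d+1)\ge\E\,\Psi_{z'}(g^+)$, and Claim~\ref{cl:extend} follows from \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}.

\medskip
We now finish the proof of Lemma~\ref{lem:structure}. The only $s$-flat is $\M$, and $\Theta(2j)=\E\,\Psi_z^*$. By Claim~\ref{cl:extend}, there is a function $g:\M\to[0,1]$ such that, for a uniformly random $2j$-flat $z$,
\begin{equation}\label{eq:global}
\E\,\Psi_z(g)\ge\E\,\Psi^*_z-O(s\eps).
\end{equation}
Let $X=\{x:g(x)\ge\alpha\}$.

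We first check that $g$ is not too small. A random $2j$-flat $z$, a block $F\sim\nu_z$ and a random point of $z$ give a uniformly random edge of the host. Testing the constant function $\delta$ and using Jensen's inequality, we find $\E\,\Psi_z^*\ge e^{t\delta^2/2}$. On the other hand, Lemma~\ref{lem:sample}~(i) gives
\[
\E\,\Psi_z(g)\le\E\exp(t\av_zg)\le\exp(t\av_{\M}g)+O(\eps).
\]
Thus $\av_{\M}g\ge\delta^2/3$. By the same lemma, all but an $O(\eps)$ fraction of the $j$-flats $y$ satisfy $\av_yg\ge\delta^2/4=2\alpha$, and hence
\begin{equation}\label{eq:dense}
|X\cap y|\ge\alpha|y|.
\end{equation}

Call a $2j$-flat $z$ \emph{stable} if $\Psi_z(g)\ge\Psi_z^*/2$. By \eqref{eq:global} and Markov's inequality, all but an $O(s\eps)$ fraction of the $2j$-flats are stable. Fix a stable $z$, and let $\omega_z$ be the probability distribution proportional to $w_{z,g}\,\nu_z$. For every $\varphi:z\to[0,1]$ we have
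\[
2\ge\frac{\Psi_z(g\pm\varphi/\sqrt t)}{\Psi_z(g)}\ge e^{-1/2}\,\E_{\omega_z}\exp\left(\pm\sqrt t\,\langle F-g,\varphi\rangle_z\right).
\]
Average over the two signs and use $\cosh x\ge1+x^2/2$. It follows that
\begin{equation}\label{eq:stable}
\E_{\omega_z}|\langle F-g,\varphi\rangle_z|\le3/\sqrt t .
\end{equation}
Call a pair $(y,z)$ good if $z$ is stable, $y$ satisfies \eqref{eq:dense}, and, for independent $F,F'\sim\omega_z$,
\begin{equation}\label{eq:good}
\E\,|\langle F-g,F'\rangle_y|\le4/\sqrt t\qquad\text{and}\qquad\E\,|\langle F-g,g\rangle_y|\le4/\sqrt t .
\end{equation}
For a stable $z$, all but an $O(\eps)$ fraction of the $j$-flats $y\subseteq z$ satisfy \eqref{eq:good}, by \eqref{eq:stable}, Lemma~\ref{lem:sample}~(i) and Markov's inequality. This proves (i) and (ii).

For (iii), put $q(x_1,\dots,x_a)=\E_{\omega_z}\prod_iF(x_i)$. If the $x_i\in y_i$ are uniform and independent, then
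\begin{align*}
\E\Bigl(q-\prod_ig(x_i)\Bigr)^2&=\E_{F,F'}\Bigl[\prod_i\langle F,F'\rangle_{y_i}-\prod_i\langle g,F'\rangle_{y_i}\Bigr]+\E_F\Bigl[\prod_i\langle g,g\rangle_{y_i}-\prod_i\langle F,g\rangle_{y_i}\Bigr]\\
&\le\frac{8\Delta}{\sqrt t}.
\end{align*}
Here we used \eqref{eq:good} and the fact that all the inner products lie in $[0,1]$. When every $x_i$ lies in $X$, we have $\prod_ig(x_i)\ge\alpha^\Delta$, and this event has probability at least $\alpha^\Delta$. Conditional on it, the probability that $q<\alpha^\Delta/2$ is therefore at most $32\Delta/(\sqrt t\,\alpha^{3\Delta})=\beta$.

Finally, suppose that $q\ge\alpha^\Delta/2$. Since $\omega_z\le e^t\nu_z$, a block chosen from $\nu_z$ is adjacent in $G'$ to all the $x_i$ with probability at least $\gamma$. So some $6j$-flat has at least $\gamma b$ such blocks.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}

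We may assume that $\delta<1$. Set
\[
\ell=\left\lceil3\Delta\sqrt{2m}\log(4\Delta^2)\right\rceil,\qquad j=2\Delta L+4\ell\lceil\log_2m\rceil,\qquad s=m+2j,\qquad k=m+j,\qquad b=2^{7js}.
\]
For large $m$ we have $5j\le m$, and so $7j\le s\le2m$. Let $G=G(s,j,b)$. By \eqref{eq:edges},
\[
e(G)\le2^{s^2+13js}\le2^{m^2+17js},
\]
which is the required bound.

Let $G'\subseteq G$ have at least $\delta e(G)$ edges. Apply Lemma~\ref{lem:structure} with $\beta=1/(16\Delta^2)$, and put $\eta=C_0s\eps$. Let $H\in\mathcal H(m,L,\Delta)$ have parts $U$ and $V$ and labeling $\iota$. By appending zero rows, we regard the labels as $s\times m$ matrices. We will embed $U$ in $X$ and $V$ among the blocks.

\medskip\noindent
\emph{Choosing coordinates.} Let $e_1,\dots,e_s$ be the standard basis of $\F_2^s$, and let $Q=\langle e_{k+1},\dots,e_s\rangle$. For an $\ell$-set $I\subseteq[k]$ put $Q_I=Q+\langle e_i:i\in I\rangle$. Choose $x\in\M$ uniformly, and independently choose a uniformly random $2j$-dimensional subspace $R\supseteq Q_I$. Let $\pi_I$ be the probability that the pair $(x+Z(Q),\,x+Z(R))$ is not good.

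Suppose that we move $G'$, $X$ and the good pairs by the automorphism $x\mapsto xP$ of $G$, where $P$ is a uniformly random invertible matrix. Then the mean of each $\pi_I$ is at most $\eta$. We may therefore assume that
\begin{equation}\label{eq:basis}
\sum_I\pi_I\le\binom k\ell\eta .
\end{equation}

\noindent
\emph{Placements.} A \emph{placement} is a pair $\xi=(A,B)$, where $A\in\F_2^{m\times k}$ and $B\in\F_2^{s\times k}$. Its $i$-th coordinate consists of the $i$-th columns of $A$ and $B$. In this way the placements form a product of $k$ uniform probability spaces. For $u\in U$ let
\[
y(u,\xi)=\{x\in\M:\text{the first $k$ columns of $x$ form the matrix }\iota(u)A+B\}.
\]
This is a $j$-flat with direction $Q$.

For $v\in V$, the rows of the matrices $\iota(u)-\iota(v)$ with $u\in N(v)$ span a space of dimension at most $\Delta L\le j-\ell$. Extend it to a subspace $R_v\le\F_2^m$ of dimension exactly $j-\ell$. Identify $\F_2^k$ with $\langle e_1,\dots,e_k\rangle$. For $u\in N(v)$ and an $\ell$-set $I\subseteq[k]$, define
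\[
z(u,v,\xi,I)=y(u,\xi)+Z(Q_I+R_vA).
\]
This flat has the following property:
\begin{equation}\label{eq:same}
z(u,v,\xi,I)=z(u',v,\xi',I)\quad\text{if $u,u'\in N(v)$ and $\xi,\xi'$ agree outside $I$.}
\end{equation}
Indeed, the space $Q_I+R_vA$ does not depend on the columns of $A$ indexed by $I$. Moreover, in the columns indexed by $[k]\setminus I$, the difference between a point of $y(u,\xi)$ and a point of $y(u',\xi')$ agrees with $(\iota(u)-\iota(u'))A$, whose rows lie in $R_vA$.

Say that $\xi$ is \emph{bad for $u$} if $\rank A<m$, or if there are $v\in N(u)$ and $I$ for which $(y(u,\xi),z(u,v,\xi,I))$ is not a good pair. This includes the case where the second flat has the wrong dimension.

Let $\xi$ be uniformly random. Then $\rank A<m$ with probability at most $2^{m-k}=2^{-j}$. Since $B$ is uniform, $y(u,\xi)$ is a uniformly random coset of $Z(Q)$, independent of $A$. Modulo $Q_I$, the space $R_vA$ is the row space of a uniformly random $(j-\ell)\times(k-\ell)$ matrix. This matrix has full row rank except with probability at most $2^{j-k}=2^{-m}$. When it does, $Q_I+R_vA$ is a uniformly random $2j$-dimensional subspace containing $Q_I$. Hence, by \eqref{eq:basis}, the probability that $\xi$ is bad for $u$ is at most
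\[
2^{-j}+\Delta\binom k\ell\left(\eta+2^{-m}\right)\le\frac18 .
\]
The last inequality holds for large $m$, because $\binom k\ell\le(2m)^\ell$, $\eps\le m^{-2\ell}$ and $\ell\log m=o(m)$.

\medskip\noindent
\emph{Reducing the number of placements.} Put $T=64s^4$. For $i=1,\dots,k$ in turn, replace the $i$-th factor of the product space by the uniform distribution on a list of $T$ independent samples from it. By Hoeffding's inequality, one such replacement raises the probability of being bad for a given $u$ by more than $1/(8k)$ with probability at most $\exp(-T/(32k^2))\le e^{-2s^2}$. As $|U|\le2^{m^2+Lm}<e^{2s^2}$, each list can be chosen so that this happens for no $u$. We obtain a product space of at most $T^k$ placements in which, for every $u$, the bad placements have probability at most $1/4$.

\medskip\noindent
\emph{Assigning placements to vertices.} Let $J$ be the graph on $U$ in which two vertices are adjacent if they have a common neighbor in $H$. Its maximum degree is at most $\Delta^2$. Lemma~\ref{lem:select} gives placements $\xi_u$ in the reduced space such that $\xi_u$ is not bad for $u$, and vertices adjacent in $J$ receive placements that differ in at most $\ell/\Delta$ coordinates. Write $y_u=y(u,\xi_u)$.

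For $v\in V$, the placements of the neighbors of $v$ all agree outside some $\ell$-set $I_v$. By \eqref{eq:same}, the flat $z_v=z(u,v,\xi_u,I_v)$ is the same for all $u\in N(v)$. Thus
\begin{equation}\label{eq:allgood}
(y_u,z_v)\text{ is a good pair for every edge $uv$ of $H$.}
\end{equation}
If $\rank A=m$, then $\xi$ and $y(u,\xi)$ together determine $\iota(u)$. Consequently each coset of $Z(Q)$ equals $y_u$ for at most $2^{Lm}T^k\le2^{sj/2}$ vertices $u$, provided that $m$ is large.

\medskip\noindent
\emph{The embedding.} Choose $x_u\in X\cap y_u$ uniformly and independently for all $u\in U$. Since $H$ has no isolated vertices, \eqref{eq:allgood} gives $|X\cap y_u|\ge\alpha2^{sj}$. We wish to avoid two kinds of events.
\begin{itemize}
\item For $v\in V$, the event that no $6j$-flat has $\gamma b$ blocks adjacent in $G'$ to all $x_u$ with $u\in N(v)$. By \eqref{eq:allgood} and Lemma~\ref{lem:structure}~(iii), its probability is at most $\beta$.
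\item For distinct $u,u'$ with $y_u=y_{u'}$, the event that $x_u=x_{u'}$. Its probability is at most $2^{-sj}/\alpha$.
\end{itemize}
Each event involves at most $\Delta$ variables. The probabilities of the events involving a given $x_u$ sum to at most $\Delta\beta+2^{-sj/2}/\alpha\le1/(8\Delta)$. By Lemma~\ref{lem:LLL}, we can avoid them all. Different cosets of $Z(Q)$ are disjoint, so the map $u\mapsto x_u$ is then injective.

For each $v\in V$ fix a $6j$-flat $c_v$ with at least $\gamma b$ blocks adjacent in $G'$ to all $x_u$ with $u\in N(v)$. If $c_v=c$, then some neighbor of $v$ is embedded in $c$. So at most $\Delta|c|=\Delta2^{6js}\le\gamma b$ vertices $v$ have $c_v=c$, and we can greedily give them distinct suitable blocks. This embeds $H$ in $G'$.
\qed

\subsection{Proof of Corollary~\ref{cor:cube}}

Let $m=\lceil\sqrt d\,\rceil$, and write the coordinates of a vertex of $Q_d$ into $d$ fixed entries of an $m\times m$ matrix. This labeling is injective, and adjacent labels differ in one entry. So every subgraph of $Q_d$ with maximum degree at most $\Delta$ belongs to $\mathcal H(m,1,\Delta)$ once its isolated vertices are removed. The host has more than $2^d$ vertices, which leaves room for these. Since $m^2=d+O(\sqrt d)$, the corollary follows from Theorem~\ref{thm:main}.
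\qed

\section{Expanders and multicolor size-Ramsey numbers}

To prove Theorem~\ref{thm:expander}, it remains to find cubic expanders in $\mathcal H(m,3,3)$. We use the replacement product of Reingold, Vadhan and Wigderson~\cite{RVW}. The following simple lemma is in the style of its analysis by Alon, Schwartz and Shapira~\cite{ASS}.

\begin{lemma}\label{lem:replace}
For all $h_1,h_2>0$ there is $h>0$ with the following property. Let the vertex set of an $n$-vertex graph of maximum degree at most $4$ be partitioned into parts that induce $h_1$-expanders. Suppose that at least $h_2\min\{|S'|,n-|S'|\}$ edges leave every union $S'$ of parts. Then the graph is an $h$-expander.
\end{lemma}

\begin{proof}
Let $|S|\le n/2$. Let $S'$ be the union of the parts that have more than half of their vertices in $S$, and put $\sigma=|S\triangle S'|$. Counting edges inside the parts, we see that at least $h_1\sigma$ edges leave $S$. Comparing $S$ with $S'$, we see that at least $h_2(|S|-\sigma)-4\sigma$ edges leave $S$. The larger of these two numbers is at least a positive constant times $|S|$.
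\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Let $\mathcal A$ be the set of matrices of rank one in $\F_2^{m\times m}$, and let $D=|\mathcal A|=(2^m-1)^2$. Consider the Cayley graph of $\F_2^{m\times m}$ generated by $\mathcal A$. For uniformly random vectors $u,v$ we have $\E(-1)^{u^{\mathsf T}Yv}=2^{-\rank Y}$. Discarding the terms with $u=0$ or $v=0$ only lowers this average, so all nontrivial eigenvalues of the Cayley graph are at most $D/2$. Hence at least $D|S|/4$ edges leave every set $S$ of at most half of its vertices.

Let $E$ be a cubic bipartite $h_0$-expander whose parts are two copies of $\mathcal A$, where $h_0>0$ is an absolute constant. Such graphs exist for all large $m$ (see~\cite{HLW}). As $E$ is so small, its adjacency structure can be supplied by any standard construction. Define a graph $H'$ on $\F_2^{m\times m}\times\mathcal A\times\{+,-\}$ by joining
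\[
(x,a,+)\text{ to }(x,a',-)\ \text{ whenever }aa'\in E,\qquad\text{and}\qquad(x,a,+)\text{ to }(x+a,a,-).
\]
This graph is $4$-regular and bipartite. The vertices with a given $x$ induce a copy of $E$, and every edge of the Cayley graph gives two edges between the corresponding copies. By Lemma~\ref{lem:replace} with $h_1=h_0$ and $h_2=1/4$, the graph $H'$ is an $h'$-expander for an absolute constant $h'>0$.

Properly color the edges of $H'$ with the elements of $\mathbb Z_4$. Let $H$ be the graph on $V(H')\times\mathbb Z_4$ in which $(v,i)$ is joined to $(v,i\pm1)$, and to $(v',i)$ if $vv'$ has color $i$. It is cubic, and it is bipartite because it is a subgraph of the Cartesian product of $H'$ and $C_4$. A second application of Lemma~\ref{lem:replace}, with the $4$-cycles as parts, shows that $H$ is an $h$-expander for an absolute constant $h>0$.

Label every vertex of $H$ by its first coordinate $x$. Adjacent labels differ by a matrix of rank at most one, and each label is used $8D\le2^{3m}$ times. So $H\in\mathcal H(m,3,3)$, and $H$ has $n=8D\,2^{m^2}$ vertices. Theorem~\ref{thm:main} gives a graph $G$ with $\ex(G,H)<\delta e(G)$ and
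\[
e(G)\le2^{m^2+O(m^{3/2}\log m)}\le n\exp\left(O\bigl((\log n)^{3/4}\log\log n\bigr)\right).
\]
For the last assertion of the theorem, take $\delta=1/r$ and consider the largest color class. The trivial bound $\hat R(H,r)\ge e(H)$ gives the other direction.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:expander} does not decide the conjecture of R\"odl and Szemer\'edi. It does show that a proof cannot rest on expansion or on linear treewidth alone. Our bound also falls short of being linear. The main loss is the factor $\sqrt k$ in Lemma~\ref{lem:select}, which determines the dimension of the flats.

\begin{prob}
Is there an infinite family of bounded-degree $h$-expanders, with $h>0$ fixed, whose size-Ramsey numbers are linear?
\end{prob}

The density statement in Theorem~\ref{thm:main} is false for non-bipartite graphs when $\delta\le1/2$, since every graph has a bipartite subgraph with half of its edges. The Ramsey statement may still be true.

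\begin{prob}
Does $\hat R(H,r)\le2^{(1+o(1))m^2}$ hold for every bounded-degree graph $H$, bipartite or not, that has a labeling as in the definition of $\mathcal H(m,L,\Delta)$ with $L=o(m)$?
\end{prob}

Lemma~\ref{lem:select} applies to every bounded-degree graph, whereas Lemma~\ref{lem:structure} depends on the geometry of matrices. It would be interesting to find a substitute for the latter that reaches other highly symmetric expanders.

\begin{prob}
Do the Ramanujan graphs of Lubotzky, Phillips and Sarnak~\cite{LPS}, of a fixed degree, have size-Ramsey number $n^{1+o(1)}$?
\end{prob}

\end{document}
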